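\documentclass[letterpaper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\cf}{\mathcal{F}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}[section]

\title{One Hidden Bit per Layer:\\ Short Proofs that the Arrival Order Matters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order-competitive ratio compares an online selection algorithm that does not know the arrival order with the best one that does. Ezra and Garbuz proved that under downward-closed constraints this ratio can be as small as $O(\log\log n/\log n)$, even with binary values. We give a simpler proof of their theorem. Their arrival order is built recursively, with a fresh random set at each node of a tree. Ours consists of two lists sorted by depth and uses one random bit per layer. Each list is worth at most $2$ to an algorithm that does not know the bits.

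We also reprove their other two bounds: $(1+o(1))/n$ for arbitrary constraints, by an explicit construction, and $1-\Omega(1/\sqrt{k})$ for $k$ units, by adding two inequalities. The proofs use no concentration bound, limit theorem or numerical computation.
\end{abstract}

\section{Introduction}

In a combinatorial prophet problem, elements with independent random values arrive one at a time. An algorithm that knows the distributions accepts or rejects each element on the spot, and must end with a feasible set. The classical benchmark is the best feasible set in hindsight \cite{KS77,SC84}.

Ezra, Feldman, Gravin and Tang \cite{EFGT23} proposed to compare instead with the best online algorithm that is told the arrival order. The resulting \emph{order-competitive ratio} isolates the value of that one piece of information. When a single element is to be chosen, the change of benchmark raises the achievable guarantee from $1/2$ to at least $0.618$. Ezra and Garbuz \cite{EG23} showed that for three families of combinatorial constraints, the asymptotic hardness bounds then known against the prophet survive the change.

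The three theorems in this paper are theirs. Our contribution is to prove them, at full strength, more simply.

\subsection{Our Contribution and Techniques}

The main result concerns downward-closed constraints. We know of no earlier proof other than that of \cite{EG23}, and we start from the instance used there.

\begin{example}[\cite{EG23}]\label{ex:tree}
The elements are the non-root nodes of a $k$-ary tree of depth $k$. Each is worth $1$ with probability $1/k$ and $0$ otherwise, and the selected nodes must lie on one root-to-leaf path. If the tree arrives top-down, an algorithm has $k$ tries in every layer and earns $\Omega(k)$. If it arrives bottom-up, the first selection fixes the rest of the path, and the algorithm earns at most $2$. The latter calculation goes back to Babaioff, Immorlica and Kleinberg \cite{BIK07}.
\end{example}

The difficulty is to mix the two directions so that only an algorithm that knows the order can keep moving down.

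\paragraph*{Result A (Theorem~\ref{thm:dc}):} On some binary downward-closed instance, every order-unaware algorithm has order-competitive ratio $O(\log\log n/\log n)$.
\medskip

Ezra and Garbuz traverse the tree recursively. At each good node, a random half of the children are declared good, and the subtrees of the other children are reversed in place. The last two layers have their own rule. Their analysis splits the elements into three types, and sums a series over the number of times that the algorithm gambles on a node being good.

A recursive traversal needs fresh randomness in every subtree, because it exposes one subtree completely before it enters the next. We instead advance through the whole tree one layer at a time, so a single hidden bit can serve an entire layer. We also postpone everything below a bad node to one final bottom-up pass. No recursion or boundary case remains. The gambling argument becomes a count: in the downward pass each selection is bad with probability $1/2$, and a path has room for only one bad selection. The upward pass is just Example~\ref{ex:tree}.

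\medskip
Next we drop the requirement that the constraint be downward-closed.

\paragraph*{Result B (Theorem~\ref{thm:general}):} On some instance, every order-unaware algorithm has order-competitive ratio at most $(1+o(1))/n$.
\medskip

Rubinstein \cite{Rub16} used elements of value zero to force early commitments. Ezra and Garbuz developed this into a four-phase order in which the algorithm must guess which elements will come last. They obtain the possible guesses by the probabilistic method, as a set system with bounds on sizes, degrees and pairwise intersections. We keep their four phases but need no such system. Only the \emph{average} overlap between a guess and the truth matters, so we can allow all vectors in $[q]^\ell$ as guesses. The relevant average is then exactly $(1+1/q)^\ell$.

\medskip
Finally, we consider the selection of at most $k$ elements.

\paragraph*{Result C (Theorem~\ref{thm:units}):} For every $k\ge 1$, on some $k$-unit instance, every order-unaware algorithm has order-competitive ratio at most $1-1/(256\sqrt{k})$.
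\medskip

We use the three types of elements and the two orders of \cite{EG23}. Their analysis has two cases and four numerical Gaussian estimates, justified by the central limit theorem. We change the values so that, when the bounds for the two orders are added, the algorithm's choices cancel.

\subsection{Further Related Work}

\paragraph*{Unknown arrival order.}
For a single choice, Chen, Sun and Tang \cite{CST24} obtained an order-competitive ratio of $0.732$ with a randomized algorithm. Sun, Tang and Wang \cite{STW25} beat $1/2$ against the online optimum for stochastic matching with an unknown order.

\paragraph*{The prophet benchmark.}
For $k$ units, the best ratio against the prophet is $1-\Theta(1/\sqrt{k})$ \cite{HKS07,Ala14}. For downward-closed constraints, Rubinstein \cite{Rub16} obtained $\Omega(1/\log n)$ with binary values and $\Omega(1/\log^2 n)$ in general. Rubinstein and Singla \cite{RS26} nearly matched the latter bound, using a tree whose leaves arrive first. Zhang \cite{Zha26} determined the general ratio to be $\Theta(\log\log n/\log^2 n)$ and improved the binary guarantee to $\Omega(\log\log n/\log n)$, which is the rate in Result~A. Our proofs use none of these results.

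\section{Model}

An instance $\inst$ consists of a finite set $E$ of elements, a distribution for the nonnegative value of each element, and a nonempty family $\cf\subseteq 2^E$ of feasible sets. The values are independent. The instance is \emph{binary} if all values lie in $\{0,1\}$, and $\cf$ is \emph{downward-closed} if it contains every subset of each of its members.

The elements arrive in an order $\pi$. An algorithm knows $\inst$, sees the identity and value of each element as it arrives, and irrevocably selects or discards it. The final selection must belong to $\cf$. We write $\alg(\pi)$ for its expected total value.

An \emph{order-aware} algorithm is given $\pi$ in advance, and $\opt(\pi)$ is the largest expected value that such an algorithm can obtain. An \emph{order-unaware} algorithm bases each decision only on its own random coins and on the identities and values seen so far. Its order-competitive ratio is
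\[
\rho(\inst,\alg)=\min_\pi \frac{\alg(\pi)}{\opt(\pi)}.
\]
Since $\alg(\pi)\ge\rho(\inst,\alg)\cdot\opt(\pi)$ for all $\pi$, every distribution over orders satisfies
\begin{equation}\label{eq:avg}
\rho(\inst,\alg)\le \frac{\Ex_\pi[\alg(\pi)]}{\Ex_\pi[\opt(\pi)]}.
\end{equation}
Random orders are always drawn independently of the values and of the algorithm's coins. We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$.

\section{Downward-Closed Constraints}

This section proves the main theorem, which is Theorem~3.1 of \cite{EG23}.

\begin{theorem}\label{thm:dc}
For some absolute constant $\xi$ and every $n>2$, there is a binary downward-closed instance $\inst$ with $n$ identically distributed elements on which all order-unaware algorithms, including randomized ones, satisfy
\[
\rho(\inst,\alg)\le \xi\cdot\frac{\log\log n}{\log n}.
\]
\end{theorem}

\begin{proof}
Let $k\ge1$ be the largest integer with $(2k+1)^k\le n$. The elements are the nonempty strings of length at most $k$ over the alphabet $\{\pm1,\dots,\pm k\}$. A set is feasible if, of any two of its members, one is a prefix of the other. There are at most $(2k+1)^k$ strings, and we pad to $n$ elements with dummies that lie in no feasible set and arrive last. Every value is $1$ with probability $1/k$ and $0$ otherwise.

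Let $x\in\{+,-\}^k$ be uniformly random. A string is \emph{good} if its sequence of signs is a prefix of $x$, and \emph{bad} otherwise. It is \emph{early} if all its proper prefixes are good, and \emph{late} otherwise. The order $\pi_x$ is
\begin{center}
\emph{the early strings from shortest to longest, then the late strings from longest to shortest,}
\end{center}
with ties broken lexicographically.

\begin{claim}\label{cl:dc-aware}
For every $x$, we have $\opt(\pi_x)\ge k/2$.
\end{claim}
\begin{proof}
Grow a good string letter by letter, starting from the empty string. The current string has $k$ good one-letter extensions. They are early, so they are still to come. Select the first one of value $1$, or the last one if all have value $0$. Each of the $k$ steps earns $1-(1-1/k)^k\ge 1/2$ in expectation.
\end{proof}

\begin{claim}\label{cl:dc-unaware}
Every order-unaware algorithm has $\Ex_x[\alg(\pi_x)]\le 4$.
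\end{claim}
\begin{proof}
\emph{Early strings.} Up to and including the early strings of length $i$, the order depends only on $x_1,\dots,x_{i-1}$. The algorithm's choice among the early strings of length $i$ is therefore independent of $x_i$, so a string selected there is bad with probability $1/2$. A feasible set contains at most one bad early string, since proper prefixes of early strings are good. Summing over $i$,
\[
\Ex[\#\text{ early strings selected}]=2\cdot\Ex[\#\text{ bad early strings selected}]\le 2 .
\]

\emph{Late strings.} Condition on $x$ and on the history up to the first selection of a late string $s$, if there is one. No string longer than $s$ remains, so only proper prefixes of $s$ can be added. Fewer than $k$ of them are still to come, and each has conditional mean $1/k$. Hence the late strings contribute at most $1+(k-1)/k\le2$ in expectation.
\end{proof}

By \eqref{eq:avg}, the two claims give $\rho(\inst,\alg)\le 8/k$. The choice of $k$ gives $k\le\log n$ and $\log n<(k+1)\log(2k+3)=O(k\log\log n)$, and the theorem follows.
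\end{proof}

\section{Arbitrary Constraints}

We now prove Theorem~4.1 of \cite{EG23}, with an explicit instance for every large $n$.

\begin{theorem}\label{thm:general}
Fix $\xi>1$. For all sufficiently large $n$, there is an instance $\inst$ with $n$ elements and values in $\{0,1\}$ on which all order-unaware algorithms, including randomized ones, satisfy $\rho(\inst,\alg)\le\xi/n$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\log n\rceil$, $q=\lceil\sqrt n\,\rceil$, $m=n-2\ell q$ and $p=1/n^2$. For large $n$ we have $1\le m\le 2^\ell$, so we can fix a family $\mathcal T$ of $m$ distinct subsets of $[\ell]$. For each $T\in\mathcal T$ there is an element $b_T$, worth $1$ with probability $p$ and $0$ otherwise. For each $i\in[\ell]$ and $j\in[q]$ there are two elements $a_{i,j}$ and $c_{i,j}$ of value $0$. The feasible sets are
\[
S_{y,T}=\{a_{i,y_i}: i\in[\ell]\}\cup\{b_T\}\cup\{c_{i,y_i}: i\in T\},
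\qquad y\in[q]^\ell,\ T\in\mathcal T .
\]
Let $x\in[q]^\ell$ be uniformly random. The order $\pi_x$ has four phases, each sorted by one fixed ordering of the elements:
\[
\pi_x=\Big(\ \underbrace{\text{all } a_{i,j}}_{\text{Phase 1}},\quad
\underbrace{\text{all } c_{i,j}\text{ with } j\ne x_i}_{\text{Phase 2}},\quad
\underbrace{\text{all } b_T}_{\text{Phase 3}},\quad
\underbrace{\text{all } c_{i,x_i}}_{\text{Phase 4}}\ \Big).
\]

\begin{claim}
For every $x$, we have $\opt(\pi_x)\ge mp\,(1-1/n)$.
\end{claim}
\begin{proof}
Select the elements $a_{i,x_i}$ in Phase~1 and nothing in Phase~2. In Phase~3 select the first $b_T$ of value $1$, or the last one if all have value $0$. Complete the set $S_{x,T}$ in Phase~4. The expected value is at least the probability that exactly one element is worth $1$, which is $mp(1-p)^{m-1}\ge mp(1-np)$.
\end{proof}

\begin{claim}
Every order-unaware algorithm has $\Ex_x[\alg(\pi_x)]\le p\,(1+1/q)^\ell$.
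\end{claim}
\begin{proof}
Let $S_{y,T}$ be the final selection. Phase~1 fixes $y$ and is the same in every $\pi_x$, so $y$ is independent of $x$. Thus $M=|\{i:y_i=x_i\}|$ has distribution $\mathrm{Bin}(\ell,1/q)$. Whenever $y_i\neq x_i$, the element $c_{i,y_i}$ arrives in Phase~2, and the decision on it determines whether $i\in T$. So at most $2^M$ candidates for $b_T$ remain when Phase~3 begins, and none of their values has been seen. The expected value is therefore at most $p\cdot\Ex[2^M]=p\,(1+1/q)^\ell$.
\end{proof}

Since $\ell/q\to0$ and $m/n\to1$, inequality \eqref{eq:avg} gives
\[
\rho(\inst,\alg)\le\frac{(1+1/q)^\ell}{m\,(1-1/n)}=\frac{1+o(1)}{n}.\qedhere
\]
\end{proof}

\section{Uniform Matroids}

The last result is Theorem~5.1 of \cite{EG23}. We obtain an explicit constant that is valid for all $k$.

\begin{theorem}\label{thm:units}
For every $k\ge1$, there is an instance $\inst$ with $\cf=\{S\subseteq E:|S|\le k\}$ on which all order-unaware algorithms, including randomized ones, satisfy
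\[
\rho(\inst,\alg)\le 1-\frac{1}{256\sqrt k}.
\]
\end{theorem}

\begin{proof}
Take a list $A$ of $k$ elements of value $5$, a list $B$ of $k$ elements of value $4$, and a list $C$ of $2k-1$ elements, each worth $0$ or $8$ with equal probability. The two orders are $\pi_1=(A,B,C)$ and $\pi_2=(A,C,B)$.

Let $X$ be the number of nonzero values in $C$. By symmetry $\Pr[X\ge k]=1/2$. The largest point probability of $X$ is
\[
\binom{2k-1}{k}2^{-(2k-1)}=\prod_{i=1}^k\frac{2i-1}{2i}\le\prod_{i=1}^k\sqrt{\frac{2i-1}{2i+1}}\le\frac1{\sqrt k}.
\]
For integers $0\le t\le k$, let $g(t)=\Ex[\min(X,k-t)]$. The difference $g(j)-g(j+1)=\Pr[X\ge k-j]$ lies between $1/2$ and $1/2+j/\sqrt k$. Summing over $0\le j<t$ gives
\begin{equation}\label{eq:g}
g(0)-\frac t2-\frac{t(t-1)}{2\sqrt k}\ \le\ g(t)\ \le\ g(0)-\frac t2 .
\end{equation}

\begin{claim}
We have $\opt(\pi_1)+\opt(\pi_2)\ge 4k+12g(0)+\sqrt k/16$.
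\end{claim}
\begin{proof}
Under $\pi_1$, select $t=\lceil\sqrt k/8\rceil\le k$ elements of $A$, and then as many nonzero elements of $C$ as fit. By \eqref{eq:g} and $t-1\le\sqrt k/8$, this earns
\[
5t+8g(t)\ \ge\ 8g(0)+t-\frac{4t(t-1)}{\sqrt k}\ \ge\ 8g(0)+\frac t2\ \ge\ 8g(0)+\frac{\sqrt k}{16}.
\]
Under $\pi_2$, skip $A$, select as many nonzero elements of $C$ as fit, and fill the remaining places from $B$. This earns $4k+4g(0)$.
\end{proof}

\begin{claim}
Every order-unaware algorithm has $\alg(\pi_1)+\alg(\pi_2)\le 4k+12g(0)$.
\end{claim}
\begin{proof}
Let $Y$ be the number of elements selected from $A$. It has the same distribution under both orders. Let $Z$ be the number selected from $B$ under $\pi_1$. These choices are made before $C$ arrives, so they are independent of $X$. Under $\pi_2$, count $4$ for each of the $k$ places, $1$ more for each selection from $A$, and $4$ more for each nonzero selection from $C$. By \eqref{eq:g},
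\begin{align*}
\alg(\pi_1)&\le\Ex[5Y+4Z+8g(Y+Z)]\le 8g(0)+\Ex[Y],\\
\alg(\pi_2)&\le\Ex[4k+Y+4g(Y)]\le 4k+4g(0)-\Ex[Y].
\end{align*}
Adding the two lines proves the claim.
\end{proof}

Apply \eqref{eq:avg} to the uniform distribution on $\{\pi_1,\pi_2\}$. Since $\opt(\pi_1)+\opt(\pi_2)\le16k$, we get $\rho(\inst,\alg)\le 1-(\sqrt k/16)/(16k)=1-1/(256\sqrt k)$.
\end{proof}

\section{Open Problems}

Ezra and Garbuz asked whether the order-competitive ratio and the ratio against the prophet agree for downward-closed constraints. After \cite{Zha26}, the asymptotic form of this question is whether general values can push the order-competitive ratio down to $O(\log\log n/\log^2 n)$. For $k$ units, we did not optimize the constant $1/256$, and it would be interesting to find the best coefficient of $1/\sqrt k$.

\end{document}
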